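\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[The topology of the extremal set]{The topology of the extremal set in the Sasaki cone}
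\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian, Sasaki cone, Sasaki-extremal, K-stability}
\subjclass{53C25 primary, 32Q26 secondary}

\begin{abstract}
We determine which topological types can occur for the set of extremal rays in a Sasaki cone. Up to an arbitrarily small isotopy, the interior of any compact smooth domain in the simplex of rays is a union of connected components of the extremal set of a simply connected Sasakian manifold. Each of these components contains a ray of constant scalar curvature, and is surrounded by relatively K-unstable rays. In particular, a component can have the homotopy type of any connected finite complex. The examples are sphere bundles over products of K\"ahler-Einstein surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The Reeb vector field of a Sasakian manifold can be moved in an open convex cone $\gt^+$, the Sasaki cone. Boyer, Galicki and Simanca \cite{BGS1} proved that the Reeb fields which admit an extremal metric form an open subcone $\ex\subset\gt^+$, the {\it extremal set}. The question of how $\ex$ sits inside $\gt^+$ goes back to \cite{BGS2}. It matters for the existence problem. If $\ex$ were convex, or at least connected, one could hope to pass from a known extremal metric to all the others by moving the Reeb field.

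The extremal set is the whole cone for the standard sphere \cite{BGS1}, and it is empty for many links of hypersurface singularities \cite{BvC}. Over admissible ruled manifolds there is a two-dimensional subcone in which extremality amounts to the positivity of one polynomial \cite{ACL}, and examples have been studied in detail in \cite{BTF1,BHLT}. More recently Jubert and Pan \cite{JP} characterized $\ex$, for manifolds of regular type, by uniform weighted K-stability. That criterion treats one Reeb field at a time. As far as we know, it has remained open which topological types $\ex$ can have, and whether anything other than openness constrains it.

We show that all compact smooth domains occur. Let $\cR$ be the open $r$-simplex of rays in $\R^{r+1}_{>0}$, where $r\geq 1$.

\begin{thm}\label{main}
Let $D\subset\cR$ be a compact domain with smooth boundary, not necessarily connected. Let $U$ be a neighborhood of $\partial D$, and let $\cC\subset\cR$ be a compact set containing $D$ in its interior. Then there are a compact simply connected Sasakian manifold with Sasaki cone $\R^{r+1}_{>0}$, and a homeomorphism $\Psi$ of $\cR$ isotopic to the identity through homeomorphisms supported in $U$, such that:
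\begin{enumerate}
\item a ray in $\cC$ is extremal if and only if it lies in $\Psi(\Int D)$;
\item no ray in $\cC\setminus\Psi(D)$ is K-semistable relative to a maximal torus;
\item each component of $\Psi(\Int D)$ contains a ray of constant scalar curvature.
\end{enumerate}
\end{thm}

\begin{cor}\label{homotopy}
Every finite simplicial complex is homotopy equivalent to a union of connected components of the extremal set of a compact simply connected Sasakian manifold. The number of components of $\ex$ is unbounded already among Sasaki cones of dimension two.
\end{cor}

Thus two metrics of constant scalar curvature in one Sasaki cone need not be joined by a path of extremal metrics. The compact set $\cC$ is arbitrary, but we make no claim about the rays outside it. The dimension of the manifold is large and depends on $D$, $U$ and $\cC$.

Our manifolds are fiber joins in the sense of Yamazaki \cite{Yam,BTF2}. We compute their relative Donaldson-Futaki invariants from the index character, and find that stability depends on two functions on a simplex. One is the volume of the base and the other is its scalar curvature. The second can be prescribed up to a small error. Adding many K3 factors to the base leaves it unchanged and concentrates the first at a point, which moves with the Reeb field. In the limit, stability says that the scalar curvature lies above its tangent plane at that point. A differential inequality for the Donaldson-Futaki invariants in the Reeb direction, Lemma~\ref{monotone} below, then determines the extremal set exactly.

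Tuning the curvatures of the base factors to control stability is an idea of Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman \cite{ACGT}. A factor of large dimension was used by Apostolov, Lahdili and Pan \cite{ALP} for a different purpose, to pass from extremal metrics to scalar-flat cones.

\section{Background}

We refer to \cite{BG} for Sasakian geometry. Let $M$ be a compact Sasakian manifold of dimension $2n+1$, and let $Y$ be its K\"ahler cone with the vertex added. Fix a maximal torus $T$ of automorphisms containing the Reeb flow, with Lie algebra $\gt$. The ring of regular functions on $Y$ is a sum of weight spaces $\cH_m$, $m\in\gt^*$. The {\it Sasaki cone} $\gt^+$ consists of the $\xi\in\gt$ that are positive on all nonzero weights. We have $\xi\in\ex$ when $Y$ has a K\"ahler cone metric with Reeb field $\xi$ whose transverse K\"ahler metric is extremal. This depends only on the ray of $\xi$.

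Consider a $T$-equivariant test configuration of $Y$, and let $\zeta$ generate the $\C^*$ action on its central fiber $Y_0$. Following Collins and Sz\'ekelyhidi \cite{CoSz}, sum over a basis of weight vectors of the ring of $Y_0$ and expand as $t\to0$:
\begin{align*}
\textstyle\sum e^{-tm(\xi)}&=a_0\,n!\,t^{-n-1}+a_1(n-1)!\,t^{-n}+\cdots,\\
\textstyle\sum m(\zeta)e^{-tm(\xi)}&=b_0(n+1)!\,t^{-n-2}+b_1\,n!\,t^{-n-1}+\cdots,\\
\textstyle\sum m(\zeta)^2e^{-tm(\xi)}&=c_0(n+2)!\,t^{-n-3}+\cdots.
\end{align*}
Put $\Fut(\zeta)=a_1b_0/a_0-b_1$ and $\|\zeta\|^2=c_0-b_0^2/a_0$. Let $\chi\in\gt/\R\xi$ be dual to $\Fut|_\gt$ for this norm, and set $\Fut_\chi(\zeta)=\Fut(\zeta)-\langle\zeta,\chi\rangle$. One calls $(Y,\xi)$ {\it K-semistable relative to $T$} if $\Fut_\chi\geq0$ for all such test configurations.

\begin{thm}[\cite{BGS1,BvC}]\label{necessary}
The set $\ex$ is open in $\gt^+$. If $\xi\in\ex$, then $(Y,\xi)$ is K-semistable relative to $T$.
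\end{thm}

For existence we use Lahdili's weighted scalar curvature $\Scal_v$ \cite{Lah}. Let $\Delta$ be a Delzant polytope with lattice boundary measure $d\sigma$, and fix an interior point. A continuous convex function is {\it normalized} if it is nonnegative and vanishes at that point.

\begin{thm}[\cite{Jub,JP}]\label{toric}
Let $v>0$ and $w$ be smooth functions on $\Delta$, and put
\[ F(f)=2\int_{\partial\Delta}fv\,d\sigma-\int_\Delta fw\,dx .\]
Suppose that $F$ vanishes on affine functions, and that there is $c>0$ with $F(f)\geq c\int_{\partial\Delta}f\,d\sigma$ for all normalized $f$. Then the toric manifold of $\Delta$ has an invariant K\"ahler metric with $\Scal_v=w$.
\end{thm}

\begin{proof}
By \cite{Jub} the hypothesis makes the weighted Mabuchi energy coercive modulo the complex torus. If $w>0$, coercivity gives a solution by \cite{JP}, which removes a log-concavity assumption on $v$ from \cite{DJL,HL}.

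We reduce the general case to this one. Take a round sphere with moment interval $I$ and scalar curvature $s$ so large that $w+sv>0$, and let $F_I$ be its unweighted functional. On $\Delta\times I$ the functional of the weights $(v,w+sv)$ is
\[ F'(f)=\int_I F(f(\cdot,t))\,dt+\int_\Delta F_I(f(x,\cdot))\,v\,dx .\]
Suppose normalized functions $f_i$ have boundary integral $1$ and $F'(f_i)\to0$. A subsequence converges in $L^1$, and locally uniformly in the interior, to a convex function \cite[\S5]{Don}. Both terms of $F'$ are nonnegative, so the limit is affine in $x$ and in $t$ separately. Being convex it is affine, hence zero. But then the boundary term keeps $F'(f_i)$ away from $0$. Thus $F'$ satisfies the hypothesis, and there is a solution on the product. By the weighted form of Calabi's theorem \cite[Appendix B]{Lah}, it is invariant under a conjugate of $SO(3)$ acting on the sphere. So it is a product metric, and its first factor has $\Scal_v=w$.
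\end{proof}

\section{Relative K-stability of Fiber Joins}

Let $B=\prod_aB_a$, where each $B_a\subset\PP^3$ is a smooth surface of degree $4-\epsilon_a$ with $\epsilon_a\in\{1,0,-1\}$. These surfaces are simply connected and have no holomorphic vector fields. By the theorems of Tian, Yau and Aubin, $2\pi c_1(\cO(1))$ contains a K\"ahler-Einstein metric on $B_a$, of scalar curvature $4\epsilon_a$.

To each factor attach a linear form $\ell_a(x)=\sum_{j=0}^rk_{aj}x_j$ with positive integer coefficients. The line bundles $L_j=\boxtimes_a\cO(k_{aj})$ are ample. The {\it fiber join} $M$ is the unit sphere bundle of $\bigoplus_jL_j^{-1}$. It is simply connected, and it is a regular Sasakian manifold over the associated $\PP^r$-bundle $X$, where $n=\dim X=r+\dim B$. Its cone has the ring
\[ \bigoplus_{m\in\N^{r+1}}\cH_m,\qquad \cH_m=H^0(B,L_0^{m_0}\otimes\cdots\otimes L_r^{m_r}).\]
The diagonal torus $T$ is maximal, because a connected group of automorphisms of $X$ acts trivially on $B$. Hence $\gt^+=\R^{r+1}_{>0}$. Put
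\[ v=\prod_a\ell_a^2,\qquad h=\sum_a\frac{\epsilon_a}{\ell_a}. \]
By Riemann-Roch there is $c>0$ with
\begin{equation}\label{RR}
\dim\cH_m=c\,v(m)\bigl(1+h(m)+O(|m|^{-2})\bigr).
\end{equation}

For $\xi\in\gt^+$ let $P_\xi=\{x\in\R^{r+1}_{\geq0}\mid\xi\cdot x=1\}$. Let $d\mu$ be the quotient of Lebesgue measure by $d(\xi\cdot x)$, and on the facet $x_j=0$ let $d\sigma$ be the quotient of $d\mu$ by $dx_j$. Define
\begin{equation}\label{L}
\cL_\xi(f)=\frac12\int_{\partial P_\xi}fv\,d\sigma+\int_{P_\xi}f\,(h-A_\xi)\,v\,d\mu,
\end{equation}
where $A_\xi$ is the affine function for which $\cL_\xi$ vanishes on affine functions. This is a weighted form of Donaldson's functional \cite{Don}.

\begin{defn}
We call $\xi$ {\it semistable} if $\cL_\xi(f)\geq0$ for all continuous convex $f$, and {\it unstable} otherwise. We call $\xi$ {\it stable} if there is $c>0$ with $\cL_\xi(f)\geq c\int_{\partial P_\xi}f\,d\sigma$ for all $f$ normalized at a fixed interior point.
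\end{defn}

Convex functions on $P_\xi$ are the restrictions of convex functions $\varphi$ on the orthant that are homogeneous of degree one. For fixed $\varphi$ the number $\cL_\xi(\varphi)$ is continuous in $\xi$. So the semistable set is closed.

\begin{prop}\label{criterion}
If $\xi$ is unstable, then $(Y,\xi)$ is not K-semistable relative to $T$. If $\xi$ is stable, then $\xi\in\ex$, and the extremal metric has constant scalar curvature when $A_\xi$ is constant.
\end{prop}

\begin{proof}
Let $\xi$ be unstable. After approximating and rescaling, we have $\cL_\xi(\varphi)<0$ for a maximum $\varphi$ of finitely many integral linear forms. Since $-\varphi$ is superadditive, giving $\cH_m$ the order $-\varphi(m)$ defines a multiplicative filtration. Its Rees algebra is a ring of sections of globally generated line bundles indexed by the lattice points of a rational polyhedral cone, so it is finitely generated. We get a $T$-equivariant test configuration in which $\zeta$ has weight $-\varphi(m)$ on $\cH_m$.

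Apply \eqref{RR} and the Euler-Maclaurin formula on each cone where $\varphi$ is linear. The interior walls cancel in the first two orders. Integrating radially, and omitting the common factor $c$, we find
\begin{gather*}
a_0=\int_{P_\xi}v\,d\mu,\qquad b_0=-\int_{P_\xi}\varphi v\,d\mu,\qquad c_0=\int_{P_\xi}\varphi^2v\,d\mu,\\
a_1=\frac12\int_{\partial P_\xi}v\,d\sigma+\int_{P_\xi}hv\,d\mu,\qquad
b_1=-\frac12\int_{\partial P_\xi}\varphi v\,d\sigma-\int_{P_\xi}\varphi hv\,d\mu .
\end{gather*}
Thus $\Fut(\zeta)$ is given by \eqref{L} with $a_1/a_0$ in place of $A_\xi$, and $\|\zeta\|^2$ is a multiple of the variance of $\varphi$ for $v\,d\mu$. Passing to $\Fut_\chi$ subtracts from $\varphi$ its $L^2(v\,d\mu)$ projection to the affine functions. Therefore $\Fut_\chi(\zeta)=c\,\cL_\xi(\varphi)<0$.

Now let $\xi$ be stable. Regard $\xi$ and $A_\xi$ as linear functions on the standard simplex $\Delta$, the moment polytope of $X$, and put $u=\xi^{-n-1}$. The substitution $x\mapsto x/(\xi\cdot x)$ gives
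\[ 4\cL_\xi(\varphi)=2\int_{\partial\Delta}\varphi\,uv\,d\sigma-\int_\Delta\varphi\;4(A_\xi\xi^{-2}-h)\,uv\,dx .\]
By Theorem~\ref{toric} there is a toric metric $\omega$ on $\PP^r$ with $\Scal_{uv}(\omega)=4(A_\xi\xi^{-2}-h)uv$. The generalized Calabi construction turns it into a metric $\omega_X\in2\pi c_1(\cO_X(1))$ with
\[ v\Scal_u(\omega_X)=\Scal_{uv}(\omega)+4huv, \]
see \cite{Lah} and \cite[\S5]{AJL}. Hence $\Scal_u(\omega_X)=4A_\xi\,\xi^{-n-3}$. By the correspondence of Apostolov and Calderbank \cite[Theorem 1]{AC}, \cite[Proposition 1]{ACL}, such a metric defines an extremal Sasakian structure on the cone $Y$ with Reeb field $\xi$ and transverse scalar curvature $4A_\xi/\xi$.
\end{proof}

The function $h$ is almost arbitrary.

\begin{lem}\label{dense}
The finite sums $\sum_a\pm1/\ell_a$, where the $\ell_a$ have positive integer coefficients, are dense in $C^3(\Delta)$.
\end{lem}

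\begin{proof}
We may repeat terms and multiply the forms by positive integers, so these sums form a vector space over $\mathbb{Q}$. Its closure is a real vector space containing $1/\ell$ for every $\ell$ with positive real coefficients. It then contains the derivatives of $1/\ell$ with respect to the coefficients. At $\ell=\sum x_j$ these restrict on $\Delta$ to nonzero multiples of all the monomials.
\end{proof}

\section{A Limiting Stability Condition}

Let $\Sigma=\{y\in\R^{r+1}_{>0}\mid\sum y_j=r+1\}$, with barycenter $b=(1,\ldots,1)$, and let $p(y)=\prod y_j$. On $\Sigma$ the Hessian of $-\log p$ is at least $(r+1)^{-2}$, and it is the identity at $b$. So
\begin{equation}\label{tail}
p(y)\leq\exp\bigl(-|y-b|^2/2(r+1)^2\bigr).
\end{equation}
From now on convex functions are normalized at $b$. Write $jG$ for the affine function tangent to $G$ at $b$. We say that $G$ is {\it $\kappa$-supported} if $G-jG\geq\kappa|y-b|^2$.

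Let $\tau$ range over a compact set. Suppose we are given simplices $P_\tau$, which lie in a fixed compact subset of $\Sigma$ and contain a fixed neighborhood of $b$. Suppose also given smooth functions $\rho_\tau>0$ and $G_\tau$ on $P_\tau$, which together with their derivatives depend continuously on $\tau$. Put $d\nu=\rho_\tau p^Ndy$ on $P_\tau$. A function is {\it negligible} if it is $o(1)\,(N^{-1}+|y-b|^2)$ as $N\to\infty$, uniformly in $\tau$ and $y$.

\begin{lem}\label{gauss}
Let $W=W_{\tau,N}$ be the sum of $G_\tau$, an affine function, and a negligible function. Suppose that the integrals $\int y_jW\,d\nu$, $j=0,\ldots,r$, are exponentially small in $N$, uniformly in $\tau$.
\begin{enumerate}
\item Up to a negligible function, $W=G_\tau-jG_\tau-\bar q_\tau/N$, where $\bar q_\tau$ is half the trace of the Hessian of $G_\tau$ at $b$.
\item If all $G_\tau$ are $\kappa$-supported for some $\kappa>0$, there is $c>0$ such that for large $N$, all $\tau$ and all normalized $f$,
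\[ \int fW\,d\nu\geq\frac cN\int f\,d\nu .\]
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to argue along sequences $N\to\infty$, $\tau_N\to\tau$. Use the variable $z=\sqrt N(y-b)$, and rescale $\nu$ to a probability measure $\nu_N$. The rescaling factor is $O(N^{r/2})$. The density of $\nu_N$ converges locally uniformly to the standard Gaussian $\gamma$, and by \eqref{tail} it is dominated by a fixed Gaussian. Let $S$ be the Hessian of $G_\tau$ at $b$, and $q(z)=\frac12S(z,z)$. Then $N(G-jG)$ converges locally uniformly to $q$ and is bounded by $C|z|^2$.

Write $NW=N(G-jG)-l_N+o(1)(1+|z|^2)$ with $l_N$ affine. The integrals of $NW$ against $1$ and $z_i$ tend to zero. So $l_N$ converges to the $L^2(\gamma)$ projection of $q$ to the affine functions, which is the constant $\bar q_\tau$. This proves (1).

If (2) fails, there are normalized $f_N$ with
\[ \int f_N(1+|z|^2)\,d\nu_N=1,\qquad \limsup\int f_N\,NW\,d\nu_N\leq0 .\]
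They are convex and locally bounded in $L^1$, so a subsequence converges locally uniformly to a normalized $f$ with $\int f(1+|z|^2)\gamma\,dz\leq1$. By (1) there is a ball outside which $NW\geq\frac\kappa2(1+|z|^2)$ for large $N$. Fatou's lemma gives $\int f(q-\bar q_\tau)\gamma\,dz\leq0$. On the other hand $2(q-\bar q_\tau)\gamma=\sum S_{ik}\partial_i\partial_k\gamma$. Integrating by parts with a cutoff,
\[ 2\int f\,(q-\bar q_\tau)\,\gamma\,dz=\int\gamma\sum S_{ik}\,\partial_i\partial_kf .\]
The Hessian of $f$ is a positive semidefinite measure and $S$ is positive definite. So $f$ is affine, and hence zero. The integral of $f_N$ over the ball therefore tends to zero, and $\liminf\int f_N\,NW\,d\nu_N\geq\kappa/2$. This is a contradiction.
\end{proof}

\section{Application to the Extremal Set}

We now construct the fiber join of Theorem~\ref{main}. The choices are made in the order given, and $N$ is chosen last.

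\subsection*{Coordinates}
Let $\ga=\{\tau\in\R^{r+1}\mid\sum\tau_j=0\}$. For $y$ in the positive orthant let $\lambda(y)$ be the orthogonal projection of $(\log y_j)$ to $\ga$, and put $h_0=p^{-1/(r+1)}$. By \eqref{tail} there is $\kappa_0>0$ with $h_0\geq1+\kappa_0|y-b|^2$ on $\Sigma$.

For a positive integer $k$ consider the linear forms $w_j(x)=kx_j+\sum_ix_i$. To $\tau\in\ga$ associate the Reeb field $\xi$ and the coordinates $y$ given by
\[ \xi\cdot x=\frac1{r+1}\sum_je^{-\tau_j}w_j(x),\qquad y_j=e^{-\tau_j}w_j(x). \]
In these coordinates $\prod w_j=p(y)$, and $P_\xi$ becomes
\begin{equation}\label{Ptau}
P_\tau=\Bigl\{y\in\Sigma\ \Big|\ e^{\tau_j}y_j\geq\frac{\sum_ie^{\tau_i}y_i}{k+r+1}\ \text{ for all }j\Bigr\}.
\end{equation}
The map from $\tau$ to the ray of $\xi$ is an open embedding $\ga\to\cR$. It is the diffeomorphism $\tau\mapsto[e^{-\tau}]$ followed by a projective map that tends to the identity as $k\to\infty$. So there is a closed ball $\cB=\{|\tau|\leq R\}$ whose image contains $\cC$ in its interior for all large $k$.

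Choose a set $Z\subset\Sigma$ of $r+1$ points, one near each vertex, such that $|\lambda|\geq2R+2$ on $Z$ and $b$ is interior to the convex hull of $Z$. There is then a constant $R_1$ such that, for every affine function $l$,
\begin{equation}\label{R1}
l(b)\geq0\ \text{ and }\ l\leq2h_0+2\text{ on }Z\quad\Longrightarrow\quad|l|\leq R_1\text{ on }\Sigma .
\end{equation}
Choose $\mu_0>0$ so small that the compact convex set $Q=\{y\in\Sigma\mid p\geq2\mu_0\}$ contains $Z$, and $h_0\geq R_1+2$ on $\Sigma\setminus Q$. Put $Q'=\{y\in\Sigma\mid p\geq\mu_0\}$. By \eqref{Ptau} we can fix $k$ so large that, for all $\tau\in\cB$,
\begin{equation}\label{edge}
Q'\subset P_\tau\qquad\text{and}\qquad p\leq\mu_0/2\ \text{ on }\partial P_\tau .
\end{equation}
Having fixed $k$, we regard $D$ and $\cC$ as subsets of $\Int\cB$. We may assume $U\subset\cC$.

\subsection*{The scalar curvature of the base}
Choose $0<\delta\leq1/6$ so that the $4\delta$-neighborhood of $\partial D$ is a tubular neighborhood contained in $U$. Let $s$ be the signed distance to $\partial D$, negative in $D$. Take a smooth function $\theta$ with $0\leq\theta'\leq1$, such that $\theta(s)=s$ for $|s|\leq2\delta$ and $\theta$ is locally constant for $|s|\geq3\delta$. Multiply $\theta(s)$ by a cutoff function which is $1$ for $|\tau|\leq R+1$, is $0$ for $|\tau|\geq R+2$, and has gradient at most $2$. This gives a smooth function $d$ on $\ga$ with $|\nabla d|\leq1$.

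We call $\{|s|\leq\delta\}$ the {\it collar}. There $d=s$, and $V=-\nabla d$ is the inward unit normal field, whose flow lines are straight. For $0<\eps\leq1$ define
\[ H=h_0\,\bigl(1+e^{d\circ\lambda/\eps}\bigr). \]
This is homogeneous of degree $-1$ on the positive orthant. We view it as a function of $x$ through $w(x)$. In the coordinates $y$ attached to $\tau$ it becomes
\[ H_\tau(y)=h_0(y)\bigl(1+e^{d(\tau+\lambda(y))/\eps}\bigr). \]
We write $\partial_V$ for the derivative in $\tau$ along $V$, with $y$ fixed.

\begin{lem}\label{model}
For all small $\eps$ and all $\tau\in\cB$ the following hold on $\Sigma$.
\begin{enumerate}
\item $H_\tau\geq h_0$, and $H_\tau=2h_0$ on $Z$. If $d(\tau)\geq\delta$, then $H_\tau(b)>R_1+1$.
\item If $d(\tau)\leq-\delta$, then $H_\tau$ is $\kappa_0/2$-supported.
\item If $\tau$ is in the collar, then $H_\tau+\eps\,\partial_VH_\tau$ is $\kappa_0$-supported.
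\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $d(\tau+\lambda(y))=0$ for $y\in Z$, and $H_\tau(b)=1+e^{d(\tau)/\eps}$.

For (2), the function $H_\tau-h_0$ is nonnegative. On $\{|\lambda|\leq\delta/2\}$ its $C^2$ norm is $O(\eps^{-2}e^{-\delta/2\eps})$. It therefore exceeds its tangent plane at $b$ by at least $-o(1)|y-b|^2$ on all of $\Sigma$, as $\eps\to0$.

For (3) put $t=\tau+\lambda(y)$. Then
\[ H_\tau+\eps\,\partial_VH_\tau=h_0+h_0\,e^{d(t)/\eps}\bigl(1-\nabla d(\tau)\cdot\nabla d(t)\bigr). \]
The second term is nonnegative and vanishes at $y=b$. So its tangent plane there is zero.
\end{proof}

There is $\eta>0$, independent of $\eps$, with the following property. Let $h$ be homogeneous of degree $-1$ with $\|h-H\|_{C^3(\Delta)}<\eta$, and let $h_\tau$ be its expression in the coordinates $y$. Then on $P_\tau$ we have $|h_\tau-H_\tau|\leq1$, and parts (2) and (3) of Lemma~\ref{model} hold for $h_\tau$ with the constant $\kappa_0/4$.

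We use this freedom to prepare the rays of constant scalar curvature. In each component of $D$ choose a closed ball $O_i$ disjoint from the collar. Let $\psi$ be a smooth compactly supported function on $\ga$ whose gradient points strictly outward along each $\partial O_i$. Scale it so that $h_0\cdot(\psi\circ\lambda)$ has norm less than $\eta/2$ in $C^3(\Delta)$. The gradient at $b$ of $H_\tau+h_0\psi(\tau+\lambda)$ is $\nabla(e^{d/\eps}+\psi)(\tau)$. Fix $\eps$ so small that Lemma~\ref{model} holds and this gradient still points strictly outward along each $\partial O_i$. By Lemma~\ref{dense} we can now fix $h=\sum_a\epsilon_a/\ell_a$, with $\epsilon_a=\pm1$, so close to $H+h_0\cdot(\psi\circ\lambda)$ that $\|h-H\|_{C^3(\Delta)}<\eta$ and
\begin{equation}\label{outward}
\tau\longmapsto\nabla h_\tau(b)\ \text{ points strictly outward along each }\partial O_i .
\end{equation}

\subsection*{The manifold}
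For each term of $h$ take a cubic or a quintic surface, according to its sign, with the form $\ell_a$. For an even integer $N$ add, for each $j$, $N/2$ quartic surfaces with the form $w_j$. The quartics do not contribute to $h$, and they multiply $v$ by $p^N$. Up to a positive factor, \eqref{L} becomes
\begin{equation}\label{Ltau}
\cL_\tau(f)=\int_{\partial P_\tau}f\,\beta_\tau\,p^NdS+\int_{P_\tau}f\,(h_\tau-A_\tau)\,d\nu,\qquad d\nu=\rho_\tau\,p^Ndy .
\end{equation}
Here $\rho_\tau$, and $\beta_\tau$ on each facet, are positive, smooth in $(\tau,y)$, and independent of $N$. Put $E_\tau=h_\tau-jh_\tau$. By \eqref{edge} the boundary term is exponentially small on the functions $y_j$. So Lemma~\ref{gauss}(1) applies to $h_\tau-A_\tau$, and gives
\begin{equation}\label{Alimit}
A_\tau-jh_\tau=\bar q_\tau/N+\text{a negligible function}.
\end{equation}
In particular $h_\tau-A_\tau\to E_\tau$ uniformly.

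For $\tau$ in the collar put $\alpha_\tau=\partial_V\log\rho_\tau$, and let $K=1+\sup|\alpha_\tau|$. Fix $\kappa_1>0$ with
\[ \kappa_1(\operatorname{diam}\Sigma)^2\leq1,\qquad 2K\kappa_1\leq\kappa_0/8\eps .\]
Call $\tau\in\cB$ {\it tame} if $E_\tau\geq-\kappa_1|y-b|^2$ on $Q$. This is a closed condition, independent of $N$.

\begin{lem}\label{zones}
For all large $N$ and all $\tau\in\cB$ the following hold.
\begin{enumerate}
\item If $\tau$ is not tame, then it is unstable.
\item If $\tau$ is tame, then $d(\tau)<\delta$, and $E_\tau\geq1$ on $P_\tau\setminus Q$.
\item If $d(\tau)\leq-\delta$, then $\tau$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is $y\in Q$ with $E_\tau(y)<-\kappa_1|y-b|^2$. The third derivatives of $E_\tau$ are uniformly bounded. So if $y$ is very close to $b$, we can move it along its ray from $b$ to a fixed small distance, at the cost of halving $\kappa_1$. Thus there are $c>0$, independent of $\tau$, and $y^*\in Q$ with $E_\tau(y^*)\leq-c$.

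Test against the convex function $f=\exp(-N\sum_jy_j/y_j^*)$. The function $N^{-1}\log(fp^N)$ is uniformly strictly concave, with its maximum at $y^*$, and $Q$ stays a fixed distance from $\partial P_\tau$. So the measure $f\,d\nu$ concentrates at $y^*$, and the boundary term is exponentially smaller than its mass. Hence $\cL_\tau(f)/\int f\,d\nu=E_\tau(y^*)+o(1)$ uniformly, which is negative for large $N$.

(2) We have $jh_\tau(b)\geq H_\tau(b)-1\geq0$, and $jh_\tau\leq h_\tau+1\leq2h_0+2$ on $Z$. By \eqref{R1}, $|jh_\tau|\leq R_1$. This gives $H_\tau(b)\leq R_1+1$, so $d(\tau)<\delta$ by Lemma~\ref{model}(1). Outside $Q$ it gives $E_\tau\geq h_0-1-R_1\geq1$.

(3) Here $h_\tau$ is $\kappa_0/4$-supported. By Lemma~\ref{gauss}(2) the second term of \eqref{Ltau} is nonnegative on normalized functions. The first term is at least a positive multiple of $\int_{\partial P_\tau}f\,dS$.
\end{proof}

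It remains to treat the collar, where stability changes. We show that it changes exactly once on each normal segment.

\begin{lem}\label{monotone}
For all large $N$ the following holds. Let $\tau(t)=\tau(0)+tV$, $0\leq t\leq t_1$, be a normal segment in the collar with $t_1>0$. If $\tau(0)$ is semistable, then $\tau(t_1)$ is stable.
\end{lem}

\begin{proof}
By Lemma~\ref{zones}(1), $\tau(0)$ is tame. Since $h_\tau+\eps\,\partial_Vh_\tau$ is $\kappa_0/4$-supported,
\begin{equation}\label{Eineq}
(\partial_t+\eps^{-1})E_{\tau(t)}\geq\frac{\kappa_0}{4\eps}\,|y-b|^2 .
\end{equation}
So $e^{t/\eps}E_{\tau(t)}$ is nondecreasing on $Q$, and every $\tau(t)$ is tame. By Lemma~\ref{zones}(2) the inequality $E_{\tau(t)}\geq-\kappa_1|y-b|^2$ then holds on all of $P_{\tau(t)}$. Put $\Lambda=\eps^{-1}+K$ and
\[ G_\tau=(\partial_V+\alpha_\tau+\Lambda)E_\tau .\]
This vanishes to second order at $b$. As $0\leq K+\alpha_\tau\leq2K$, it follows from \eqref{Eineq} and the choice of $\kappa_1$ that $G_\tau$ is $\kappa_0/8\eps$-supported at every tame point of the collar.

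Let $g$ be a Lipschitz function on $\Sigma$, with $\|g\|_{\Lip}=\sup|g|+\sup|\nabla g|$. Then $t\mapsto\cL_{\tau(t)}(g)$ is Lipschitz. Differentiating \eqref{Ltau} gives, for almost all $t$,
\begin{equation}\label{deriv}
(\partial_t+\Lambda)\cL_{\tau(t)}(g)=\int_{P_{\tau(t)}}gW\,d\nu+O\bigl(N(\mu_0/2)^N\|g\|_{\Lip}\bigr),
\end{equation}
where
\[ W=(\partial_V+\alpha_\tau+\Lambda)(h_\tau-A_\tau)=G_\tau-(\partial_V+\Lambda)(A_\tau-jh_\tau)-\alpha_\tau(A_\tau-jh_\tau). \]
The error comes from the boundary term and from the motion of $\partial P_\tau$, and it is estimated by \eqref{edge}. The second term of $W$ is affine. By \eqref{Alimit} the third is a constant plus a negligible function. For affine $g$ the identity \eqref{deriv} holds for all $t$ and its left side is zero, so the integrals $\int y_jW\,d\nu$ are exponentially small. Thus Lemma~\ref{gauss}(2) applies on the compact set of tame points of the collar. For normalized $g$ it gives
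\begin{equation}\label{gain}
\int gW\,d\nu\geq\frac cN\int g\,d\nu .
\end{equation}

Now let $f$ be normalized on $P_{\tau(t_1)}$. To control the error in \eqref{deriv} we replace $f$ by an envelope, a device also used in \cite{Sze}. Let $g$ be the supremum of the affine functions that support $f$ at points of $Q$. It is convex and normalized on $\Sigma$, it equals $f$ on $Q$, and $g\leq f$ on $P_{\tau(t_1)}$. Each of these affine functions is nonnegative at its point of contact, and a ball of fixed radius about that point lies in $Q'$. Integrating its positive part over this ball bounds its value and its slope. Hence, for every $t$,
\begin{equation}\label{lip}
\|g\|_{\Lip}\leq C\int_{Q'}g\,dy\leq C'\mu_0^{-N}\int_{P_{\tau(t)}}g\,d\nu ,
\end{equation}
with constants independent of $f$, $N$ and the segment. Combining \eqref{deriv}, \eqref{gain} and \eqref{lip},
\[ (\partial_t+\Lambda)\cL_{\tau(t)}(g)\geq\Bigl(\frac cN-C''N2^{-N}\Bigr)\int g\,d\nu\geq\frac c{2N}\int g\,d\nu \]
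for large $N$. Since $\cL_{\tau(0)}(g)\geq0$, integration in $t$ and \eqref{lip} give
\[ \cL_{\tau(t_1)}(g)\geq c_1\int_{\partial P_{\tau(t_1)}}g\,dS, \]
where $c_1>0$ depends on $N$ and $t_1$ but not on $f$.

Finally, $f-g$ is nonnegative and vanishes on $Q$. Outside $Q$ we have $h_\tau-A_\tau>0$ for large $N$, by Lemma~\ref{zones}(2) and \eqref{Alimit}. So $\cL_{\tau(t_1)}(f-g)\geq c_2\int_{\partial P_{\tau(t_1)}}(f-g)\,dS$ with $c_2>0$ independent of $f$. Adding the two inequalities shows that $\tau(t_1)$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a large even $N$. By Lemma~\ref{zones}, the points of $\cB$ with $d\leq-\delta$ are stable and those with $d\geq\delta$ are unstable.

Identify the collar with $\partial D\times[-\delta,\delta]$. For $q\in\partial D$ let $\sigma(q)$ be the largest $s$ for which $(q,s)$ is semistable. It exists because the semistable set is closed, and $\sigma(q)<\delta$. The points with $s>\sigma(q)$ are unstable, and by Lemma~\ref{monotone} those with $s<\sigma(q)$ are stable. By Proposition~\ref{criterion} and Theorem~\ref{necessary}, the latter are extremal and the former are not. As $\ex$ is open, $(q,\sigma(q))$ is not extremal either. In particular $\sigma(q)>-\delta$.

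Thus $\{s<\sigma(q)\}$ is open in the collar and $\{s\leq\sigma(q)\}$ is closed, so $\sigma$ is continuous. Let $\Psi$ be the identity outside the collar. On each normal segment let it fix $\pm\delta$, send $0$ to $\sigma(q)$, and be linear in between. Replacing $\sigma$ by $t\sigma$ gives the isotopy. This proves (1) and (2).

For (3), the gradient of the affine function $A_\tau$ is a continuous vector field on $\cB$. By \eqref{Alimit} it converges uniformly to $\nabla h_\tau(b)$. By \eqref{outward} it points outward along each $\partial O_i$ for large $N$, so it has a zero in $O_i$. That point is stable and $A_\tau$ is constant there. By Proposition~\ref{criterion} it is a ray of constant scalar curvature.
\end{proof}

\section{Examples}

Take $U$ inside the interior of $\cC$. Then $\Psi(\Int D)$ is both open and closed in the set of extremal rays, so it is a union of components. A finite complex of dimension $m$ embeds in $\R^{2m+1}\cong\cR$, and there it has a compact smooth neighborhood $D$ of the same homotopy type. For $r=1$ we can take for $D$ any finite union of disjoint intervals. This proves Corollary~\ref{homotopy}. Table~\ref{examples} lists some cases.

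\begin{table}[h]
\begin{tabular}{|l|c|l|}
\hline
$D$ & $\dim\gt^+$ & Resulting components of $\ex$\\ \hline
$m$ disjoint intervals & $2$ & $m$ contractible components\\
Disc with $m$ holes & $3$ & $\pi_1$ free of rank $m$\\
Spherical shell in $\R^r$, $r\geq2$ & $r+1$ & homotopy type of $S^{r-1}$\\
Tube about $\R\PP^2\subset\R^4$ & $5$ & $H_1=\mathbb{Z}/2$\\
Thickened $2$-complex in $\R^5$ & $6$ & any finitely presented $\pi_1$\\ \hline
\end{tabular}
\vspace{.1in}
\caption{Components of the extremal set}
\label{examples}
\end{table}

\begin{rem}
In the second and third rows a region of relatively K-unstable rays is completely enclosed by extremal rays. So the relatively K-semistable Reeb fields need not form a convex set either.
\end{rem}

The first Chern class of the contact bundle of a fiber join is the pullback of $c_1(B)-\sum_jc_1(L_j)$. In our examples it is nonzero on each quartic factor, so none of them is Sasaki-Einstein. In the Sasaki-Einstein case the ray of constant scalar curvature is unique \cite{MSY}, and part (3) of Theorem~\ref{main} must fail for disconnected $D$. We do not know about part (1).

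\begin{question}
Is the extremal set of a Sasaki-Einstein manifold connected?
\end{question}

\end{document}
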